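\documentclass[aps,prx,onecolumn,nofootinbib,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Energy-Scaled Zero-Noise Extrapolation with Polylogarithmic Energy\\ for the Gottesman-Kitaev-Preskill Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite energy limits how well a Gottesman-Kitaev-Preskill (GKP) qubit withstands photon loss. Energy-scaled zero-noise extrapolation (ES-ZNE) estimates the infinite-energy result from finite-energy measurements, but it has relied on a fitted power law with no error guarantee. Here we give an ES-ZNE protocol with a proven guarantee for the square GKP qubit under pure loss and Petz recovery. At every transmissivity $\eta\neq2/3$, it reaches bias $\varepsilon$ using at most $O(\log^5(1/\varepsilon))$ mean photons and a sampling overhead below $14.2$. At weak loss, direct measurement requires $\Theta(1/\varepsilon)$ photons. We also determine the infinite-energy logical channel exactly. It is a Pauli channel given by the square root of the Gram matrix of a lattice of coherent states. It is smooth in $\eta$ except at $\eta=2/3$, where it has a singularity with exponent $3/2$. For $\eta>2/3$, a heralded recovery removes the logical error entirely at finite energy. The extrapolation guarantee extends to logical circuits, so that ES-ZNE can reduce the required energy exponentially at constant sampling overhead.
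\end{abstract}
\maketitle

\section{Introduction}

Useful quantum computation requires protection from noise, and quantum error correction (QEC) supplies it at a considerable cost in hardware. Bosonic codes lower this cost by using the many levels of one oscillator. The Gottesman-Kitaev-Preskill (GKP) code \cite{GKP} performs especially well under photon loss \cite{Albert}. It has been stabilized in superconducting cavities and operated as a memory beyond break-even \cite{Campagne,Sivak}. Its best performance, however, requires codewords of high mean photon number, which are difficult to prepare.

Quantum error mitigation replaces some of this hardware effort by repeated measurement. Zero-noise extrapolation (ZNE) runs an experiment at several noise levels and infers the noiseless value \cite{Li,Temme}. It has been adapted to the distance of qubit codes \cite{Wahl,Umbrarescu}, and probabilistic error cancellation has been studied for GKP codes \cite{Wadewitz}. Luo and Otten \cite{LuoOtten} proposed energy-scaled ZNE (ES-ZNE), in which the scaled parameter is the mean photon number $n$ of a GKP code. They fitted simulated expectation values to $y_\infty+cn^{-p}$, found intercepts consistent with the noiseless value at weak loss, and observed a threshold near transmissivity $\eta=2/3$. Past this threshold, they found the extrapolation unreliable.

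Error bounds for polynomial ZNE are available when the signal is sufficiently regular in the noise parameter \cite{Krebsbach,Mohammadipour}. Such regularity is not evident for ES-ZNE, because the limiting codewords are not normalizable and the Petz recovery involves an unbounded inverse square root. The closest analytical results concern a second-order proxy for the Petz infidelity. Zheng \emph{et al.}\ computed the QEC matrix and the infinite-energy value of this proxy \cite{ZhengPRL,ZhengPRXQ}. Zheng and Jiang recently proved that the infidelity is at most four times the proxy, and obtained the proxy's $1/n$ correction \cite{ZhengJiang}. These results do not control extrapolation of the measured signal, which differs from the proxy. Exact logical channels have been derived for conventional GKP decoding \cite{Shaw,Harris}, which is a different recovery.

In this work, we analyze the Petz-recovered channel itself, without expanding in the noise strength. Our main result (Theorem~\ref{thm:main}) is that a suitable energy schedule reaches bias $\varepsilon$ with $O(\log^5(1/\varepsilon))$ photons at constant sampling overhead, on both sides of the threshold. At weak loss, we prove that direct measurement needs $\Theta(\varepsilon^{-1})$ photons and a three-point power-law fit needs $\Theta(\varepsilon^{-1/2})$. We also find the extrapolation target exactly (Theorem~\ref{thm:limit}) and prove that it has a single singular point, $\eta=2/3$, with exponent $3/2$ (Theorem~\ref{thm:threshold}). All results are analytical. The few decimal values quoted are evaluations of rapidly convergent series.

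Section~\ref{sec:background} reviews the code, the channel, and the facts we need about coherent-state lattices. Section~\ref{sec:method} develops the approximation method and defines the protocol. Sections~\ref{sec:single} and \ref{sec:multi} treat one and many logical qubits, and Sec.~\ref{sec:conclusion} discusses limitations.

\section{Theoretical Background}
\label{sec:background}

This section expresses the logical channel through one bounded operator and describes the spectrum of that operator. Throughout, $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\eta$, but not on the energy or the polynomial degree. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|_\diamond$ for the diamond norm.

\subsection{The Finite-Energy GKP Code}

Let $D_\alpha=e^{\alpha\hat a^\dagger-\bar\alpha\hat a}$. We label lattice points by Gaussian integers $\lambda=\lambda_1+i\lambda_2\in\mathbb Z[i]$ and write $\lambda\wedge\mu=\lambda_1\mu_2-\lambda_2\mu_1$. The ideal codewords are the position combs $\ket{\mu}_0\propto\sum_j\ket{q=(2j+\mu)\sqrt\pi}$, with $\mu=0,1$. On them, displacement by $\beta_\lambda=\sqrt{\pi/2}\,\lambda$ acts as the Pauli operator
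\begin{equation}
W_\lambda=i^{\lambda_1\lambda_2}X^{\lambda_1}Z^{\lambda_2}.
\end{equation}
The finite-energy encoding isometry $E$ is defined by
\begin{equation}
V\propto e^{-\Delta^2\hat n}\sum_\mu\ket{\mu}_0\bra{\mu},\qquad G=V^\dagger V,\qquad E=VG^{-1/2},\qquad n=\frac1{e^{2\Delta^2}-1}.
\end{equation}
The mean photon number of the code equals $n$ up to an exponentially small correction \cite{ZhengPRXQ}, so we call $n$ the energy. Reference~\cite{LuoOtten} writes its codewords as weighted sums of coherent states and identifies them with this envelope form. Our statements refer to the envelope form.

Let $\sigma_n$ be the thermal state with mean occupation $n$. By Poisson summation, ${}_0\!\bra{\mu}D_\alpha\ket{\mu'}_0$ is proportional to $\sum_\lambda\delta^2(\alpha-\beta_\lambda)\bra{\mu}W_\lambda\ket{\mu'}$. Expanding $\sigma_n^{1/2}O\sigma_n^{1/2}$ in displacements gives, for bounded $O$ and a suitable normalization of $V$,
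\begin{equation}
V^\dagger OV=\sum_\lambda\Tr\!\big[O\,\sigma_n^{1/2}D_{-\beta_\lambda}\sigma_n^{1/2}\big]W_\lambda .
\label{eq:poisson}
\end{equation}
Taking $O=I$ shows that
\begin{equation}
\|G-I\|\le\Sigma(n+\tfrac12),\qquad\text{where}\quad \Sigma(t)\coloneqq\sum_{\lambda\ne0}e^{-\pi t|\lambda|^2/2}.
\label{eq:G}
\end{equation}

\subsection{Photon Loss and the Recovered Logical Channel}

The pure-loss channel $\mathcal N_\eta$, with $0<\eta<1$, has loss rate $\gamma=1-\eta$, loss depth $x=-\ln\eta$, and Kraus operators $K_\ell=(\gamma/\eta)^{\ell/2}\hat a^\ell\eta^{\hat n/2}/\sqrt{\ell!}$. Let $\Lambda_n$ be the qubit channel formed by encoding, loss, Petz recovery \cite{Barnum}, and decoding. This is the pipeline of Ref.~\cite{LuoOtten}.

We regard the Kraus index as the Fock label of an environment mode and define $\mathcal A(\psi\otimes\ket\ell)=K_\ell E\psi$. Then $M=\mathcal A^\dagger\mathcal A$ is the QEC matrix and $\mathcal A\mathcal A^\dagger=\mathcal N_\eta(EE^\dagger)$. As in Ref.~\cite{ZhengPRL}, the Kraus operators of $\Lambda_n$ are the $2\times2$ blocks of $\mathcal A^\dagger(\mathcal A\mathcal A^\dagger)^{-1/2}\mathcal A=\sqrt M$. Hence
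\begin{equation}
\Lambda_n=\Phi_{\sqrt M},\qquad \Phi_S(\rho)\coloneqq\Tr_{\rm env}[S(\rho\otimes I)S^\dagger].
\end{equation}
This channel preserves the trace, so conditioning on the codespace has no effect. The map $\Phi_S$ has a Stinespring operator of norm at most $\|S\|_2$, which gives
\begin{equation}
\|\Phi_S-\Phi_{S'}\|_\diamond\le(\|S\|_2+\|S'\|_2)\,\|S-S'\|_2 .
\label{eq:continuity}
\end{equation}

The QEC matrix is known \cite{Albert,ZhengPRXQ}, and we briefly derive the form we use. Set
\begin{equation}
\theta=\frac{\eta}{2\gamma},\qquad \nu=\gamma n,\qquad b=\ln(1+1/\nu),\qquad\theta_n=\theta e^{-b},\qquad\tau=\sigma_\nu .
\end{equation}
The eigenvalues of $\tau$ are $\tau_m=(1-e^{-b})e^{-bm}$. Normal ordering gives
\begin{equation}
\Tr\big[\sigma_n^{1/2}D_\beta\sigma_n^{1/2}e^{\alpha\hat a^\dagger}e^{-\bar\alpha\hat a}\big]
=\exp\big[-(n+\tfrac12)|\beta|^2-n|\alpha|^2-2\sqrt{n(n+1)}\,\mathrm{Re}(\alpha\bar\beta)\big].
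\end{equation}
The complementary channel $\mathcal N_\gamma$ replaces $\alpha$ by $\sqrt\gamma\,\alpha$ in this characteristic function. Therefore
\begin{equation}
\mathcal N_\gamma(\sigma_n^{1/2}D_\beta\sigma_n^{1/2})=e^{-\theta_n|\beta|^2}\,\tau^{1/2}D_{\sqrt{1+2\theta_n}\,\beta}\,\tau^{1/2}.
\end{equation}
Now insert $O=K_\ell^\dagger K_{\ell'}$ in Eq.~\eqref{eq:poisson}. Using $\Tr[K_{\ell'}\rho K_\ell^\dagger]=\bra{\ell'}\mathcal N_\gamma(\rho)\ket\ell$ and $D_\alpha^T=D_{-\bar\alpha}$, we obtain
\begin{gather}
M=G^{-1/2}\tilde MG^{-1/2},\qquad\tilde M=\tau^{1/2}h\,\tau^{1/2},\label{eq:M}\\
h=\sum_\lambda e^{-\pi\theta_n|\lambda|^2/2}U_\lambda,\qquad U_\lambda=W_\lambda\otimes D_{\alpha_\lambda},\qquad\alpha_\lambda=\sqrt{\pi(\theta_n+\tfrac12)}\;\bar\lambda .
\label{eq:h}
\end{gather}
The Powers--St\o rmer inequality $\|\sqrt M-\sqrt{\tilde M}\|_2^2\le\|M-\tilde M\|_1$ \cite{Powers} and Eq.~\eqref{eq:G} show that, for $n\ge1$,
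\begin{equation}
\|\sqrt M-\sqrt{\tilde M}\|_2\le Ce^{-\pi n/4}.
\label{eq:lowdin}
\end{equation}

\subsection{Lattices of Coherent States}

Let $\Gamma_\theta$ be the Gram matrix of the coherent states $\ket{\sqrt{\pi\theta}\lambda}$, acting on $\ell^2(\mathbb Z[i])$ with basis $e_\lambda$:
\begin{equation}
(\Gamma_\theta)_{\lambda\mu}=e^{-\pi\theta|\lambda-\mu|^2/2+i\pi\theta\lambda\wedge\mu},\qquad\|\Gamma_\theta-I\|\le\Sigma(\theta).
\end{equation}
The value $\theta=1$, or $\eta=2/3$, gives the von Neumann lattice, with one state per Planck cell. Such families are Gabor systems, which have also been used to describe ideal GKP codewords \cite{Luef}. We need three published facts.

\paragraph{Frame bound.} Theorem~1.1 of Ref.~\cite{BGL} gives an absolute constant $c_*>0$ such that $\sum_\lambda\ket{\sqrt{\pi\theta}\lambda}\bra{\sqrt{\pi\theta}\lambda}\ge c_*(1-\theta)I$ for $1/4<\theta<1$. After halving $c_*$, this holds for all $0<\theta<1$: keep only a sublattice $(1+i)^k\mathbb Z[i]$ with $2^k\theta\in(1/4,1/2]$. This operator and $\Gamma_\theta$ have the same nonzero spectrum.

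\paragraph{Duality.} If the same operator is at least $aI$ at parameter $\theta$, then $\Gamma_{1/\theta}\ge\theta aI$ \cite{Janssen,RonShen}.

\paragraph{Independence of representation.} The unitaries in Eq.~\eqref{eq:h} obey $U_\lambda U_\mu=e^{i\pi\theta_n\lambda\wedge\mu}U_{\lambda+\mu}$. So do the shifts $e_\mu\mapsto e^{i\pi\theta_n\lambda\wedge\mu}e_{\lambda+\mu}$, for which the sum in Eq.~\eqref{eq:h} equals $\Gamma_{\theta_n}$. Because $\mathbb Z^2$ is amenable, sending each shift to $U_\lambda$ extends to a unital $*$-homomorphism of the generated $C^*$-algebras \cite{Zeller}.

Together, these facts give
\begin{equation}
\spec h\subseteq\spec\Gamma_{\theta_n},\qquad
\spec\Gamma_\theta\subseteq\{0\}\cup[a(\theta),1+\Sigma(\theta)],\qquad a(\theta)=\frac{c_*|1-\theta|}{\max(1,\theta^2)},
\label{eq:gap}
\end{equation}
and $0\notin\spec\Gamma_\theta$ when $\theta>1$.

\section{Methodology}
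\label{sec:method}

The eigenvalues of $\tilde M$ accumulate at zero, so its square root cannot be expanded directly. We instead approximate it one Fock column at a time, where the gap of $h$ can be used. The resulting expression is a Gaussian lattice sum, whose dominant part continues analytically to infinite energy. For an integer $L\ge1$, write
\begin{equation}
\epsilon_L=e^{-cL}\quad(\eta\ne2/3),\qquad\epsilon_L=L^{-1/2}\quad(\eta=2/3).
\end{equation}

\subsection{Polynomial Approximation of the Recovery}

Define the bounded operators
\begin{equation}
T_m=e^{-b(\hat n-m)/2},\qquad B_m=T_mhT_m=\tilde M/\tau_m .
\end{equation}
Below, $\ket m$ also denotes the embedding $\psi\mapsto\psi\otimes\ket m$. We first limit how far products of $h$ move a state in Fock space, using exponential weights in the manner of Combes and Thomas \cite{Combes}.

\begin{lemma}\label{lem:weights}
Let $1\le j\le J$, $U\ge1$, and $bJU^2\le c$. If $g_0,\dots,g_j$ are functions of $\hat n$ with $|g_i|\le T_m^{u_i}$ and $\sum_i|u_i|\le U$, then
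\begin{equation}
\|g_jh\cdots g_1hg_0\ket m\|\le C^je^{bm/4}.
\end{equation}
The bound also holds when each $h$ is expanded by Eq.~\eqref{eq:h} and the norms of all terms are added.
\end{lemma}

\begin{proof}
Put $\|\psi\|_{(s)}=\|e^{s(\hat n-m)}\psi\|$. For $d>0$ and a finite Fock superposition $\psi$, let $\psi_t=e^{s_t\hat n}D_{t\alpha}\psi$ with $s_t=s+(1-t)d$. Completing the square gives
\begin{equation}
\frac12\partial_t\|\psi_t\|^2=\bra{\psi_t}\big[-d\hat n+\sinh(s_t)(\alpha\hat a^\dagger+\bar\alpha\hat a)\big]\ket{\psi_t}\le\frac{|\alpha|^2\sinh^2s_t}{d}\|\psi_t\|^2 .
\end{equation}
Integrating over $0\le t\le1$ and extending by density yields
\begin{equation}
\|D_\alpha\psi\|_{(s)}\le e^{dm}\exp\!\Big[\frac{|\alpha|^2}{d}\max_t\sinh^2s_t\Big]\|\psi\|_{(s+d)} .
\end{equation}
Also, $\|g_i\psi\|_{(s)}\le\|\psi\|_{(s-bu_i/2)}$. Apply these inequalities from left to right, starting at $s=0$, with $d=b/(4J)$. Every weight encountered satisfies $|s|\le bU\le1$, so $\sinh^2(s)/d\le8bJU^2\le8c$. Each $h$ therefore contributes at most
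\[
e^{dm}\sum_\lambda e^{-\pi\theta_n|\lambda|^2/2+8c|\alpha_\lambda|^2}\le Ce^{dm}
\]
when $c$ is small. Finally, $\ket m$ has norm one for every weight, and $jd\le b/4$.
\end{proof}

Choose a compact interval in $(0,\infty)$ with $\theta$ in its interior, excluding $1$ unless $\theta=1$. It contains $\theta_n$ for small $b$. Fix a constant $A$ with $A\ge\frac45(1+\Sigma)$ on this interval, and define
\begin{equation}
f_L(y)=\frac y{\sqrt A}\sum_{j<L}\binom{2j}{j}4^{-j}\Big(1-\frac yA\Big)^j,\qquad q_L(y)=y\Big(1-\frac yA\Big)^{2L}.
\end{equation}
In the identity $y^{-1/2}=\pi^{-1}\int_0^\infty u^{-1/2}(u+y)^{-1}du$, expanding $(u+y)^{-1}$ about $y=1$ leaves the remainder $(1-y)^L(1+u)^{-L}(u+y)^{-1}$. After rescaling by $A$, this proves
\begin{equation}
|\sqrt y-f_L(y)|^2\le q_L(y)\qquad\text{for all }y\ge0 .
\label{eq:majorant}
\end{equation}
Since $\sqrt{\tilde M}\ket m=\sqrt{\tau_m}\sqrt{B_m}\ket m$, we define an approximation $S_L$ by its columns, $S_L\ket m=\sqrt{\tau_m}f_L(B_m)\ket m$.

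\begin{lemma}\label{lem:root}
If $bL^3\le c$, then $\|\sqrt{\tilde M}-S_L\|_2\le C\epsilon_L$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:majorant},
\begin{equation}
\|\sqrt{\tilde M}-S_L\|_2^2\le2\sum_m\tau_m\|q_L(B_m)\ket m\| .
\label{eq:columns}
\end{equation}
Let $T_m'$ be $T_m$ with its eigenvalues clipped to $[4/5,5/4]$, and put $B_m'=T_m'hT_m'$. The nonzero spectrum of $B_m'$ equals that of $h^{1/2}(T_m')^2h^{1/2}$, an operator between $\frac{16}{25}h$ and $\frac{25}{16}h$. By Eq.~\eqref{eq:gap}, this spectrum lies in $[\frac{16}{25}a(\theta_n),\frac{125}{64}A]$. Since $q_L(0)=0$ and $125/64<2$, we get $\|q_L(B_m')\|\le C\epsilon_L^2$. At $\theta=1$, this uses $q_L\le A/(2L+1)$ on $[0,A]$.

It remains to undo the clipping. For any $u\ge1$, we can write $T_m-T_m'=g_++g_-$ with $|g_\pm|\le(4/5)^{u-1}T_m^{\pm u}$. For $j\le J=2L+1$, replace the $2j$ factors $T_m$ in $B_m^j$ one at a time. Lemma~\ref{lem:weights}, with $U=u+2J$, gives
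\begin{equation}
\|(B_m^j-B_m'^{\,j})\ket m\|\le4j\,(5/4)^{2j}(4/5)^{u-1}C^je^{bm/4}.
\end{equation}
The coefficients of $q_L$ have absolute sum at most $C^L$. Taking $u$ to be a sufficiently large constant times $L$ therefore gives $\|(q_L(B_m)-q_L(B_m'))\ket m\|\le e^{-L}e^{bm/4}$. The hypothesis of Lemma~\ref{lem:weights} becomes $bL^3\le c$. Substitution into Eq.~\eqref{eq:columns}, with $\sum_m\tau_me^{bm/2}\le2$, finishes the proof.
\end{proof}

\subsection{Continuation to Infinite Energy}

Define the Pauli channel
\begin{equation}
\Lambda_\infty(\rho)=\sum_\lambda|s_\lambda|^2\,W_\lambda\rho W_\lambda^\dagger,\qquad s_\lambda=\big(\sqrt{\Gamma_\theta}\big)_{\lambda0}.
\label{eq:limit}
\end{equation}
Its probabilities sum to $(\Gamma_\theta)_{00}=1$.

\begin{lemma}\label{lem:analytic}
For each $L$ there is a map-valued function $F_L(b)$, holomorphic on the complex disk $|b|\le cL^{-3}$, with $\|F_L(b)\|_\diamond\le C^L$ there. For real $b>0$ in this disk,
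\begin{equation}
\|\Lambda_n-F_L(b)\|_\diamond\le C\epsilon_L,\qquad\|\Lambda_\infty-F_L(0)\|_\diamond\le C\epsilon_L .
\end{equation}
\end{lemma}

\begin{proof}
Equations~\eqref{eq:continuity} and \eqref{eq:lowdin} and Lemma~\ref{lem:root} give $\|\Lambda_n-\Phi_{S_L}\|_\diamond\le C\epsilon_L$. The map $\Phi_{S_L}$ is a linear combination, with total coefficient weight at most $C^L$, of the maps
\[
\rho\mapsto\sum_m\tau_m\Tr_{\rm env}\big[B_m^j(\rho\otimes\ket m\bra m)B_m^{j'}\big],\qquad J=j+j'\le2L .
\]
Expand every $h$. The expansion converges absolutely by Lemma~\ref{lem:weights}. Each term is labeled by a lattice walk with steps $\lambda^1,\dots,\lambda^J$. It multiplies $\rho$ on the left and right by Pauli operators, and carries the weight
\begin{equation}
\mathcal W=e^{-\pi\theta_nR/2}\sum_m\tau_m\bra mD_1T_m^2D_2\cdots T_m^2D_J\ket m,
\end{equation}
where $R=\sum_l|\lambda^l|^2$ and $D_l=D_{\alpha_{\lambda^l}}$. Commuting the factors $T_m^2$ outward replaces $D_l$ by $e^{-lb\hat n}D_le^{lb\hat n}$. Normal ordering and $\Tr[\tau e^{u\hat a^\dagger}e^{-v\hat a}]=e^{-\nu uv}$ then give
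\begin{align}
\mathcal W&=\exp\big[-\tfrac\pi2\theta_nR-\pi(\theta_n+\tfrac12)\mathcal E\big],\nonumber\\
\mathcal E&=\nu\Big(\sum_l\bar\lambda^le^{-lb}\Big)\Big(\sum_l\lambda^le^{lb}\Big)+\frac R2+\sum_{l<l'}\lambda^l\bar\lambda^{l'}e^{-(l'-l)b}.
\label{eq:walk}
\end{align}

We now allow complex $b$, with $\nu=1/(e^b-1)$ and $\theta_n=\theta e^{-b}$. Let $\lambda_{\rm tot}=\sum_l\lambda^l$. The two sums in parentheses differ from $\bar\lambda_{\rm tot}$ and $\lambda_{\rm tot}$ by at most $r=2|b|J\sqrt{JR}$. The last two terms of $\mathcal E$ add up to
\[
\tfrac12|\lambda_{\rm tot}|^2+i\varphi+O(|b|J^2R),\qquad\varphi=\sum_{l<l'}\mathrm{Im}(\lambda^l\bar\lambda^{l'}),\qquad|\varphi|\le JR .
\]

For closed walks, meaning $\lambda_{\rm tot}=0$, the pole of $\nu$ cancels. Since $|\nu|r^2\le C|b|J^3R$ and $\mathrm{Im}\,\theta_n=O(|b|)$, the weight is holomorphic and
\[
|\mathcal W|\le e^{-\pi\theta R/2+C|b|J^3R}\le e^{-\pi\theta R/4}.
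\]
Let $F_L(b)$ be the contribution of all closed walks. It is holomorphic and bounded by $C^L$.

For open walks and real $b>0$, the product in parentheses has real part at least $\frac12|\lambda_{\rm tot}|^2-3r^2$. Hence $|\mathcal W|\le e^{-\pi\nu/4}e^{-\pi\theta R/4}$. Their total contribution is at most $C^Le^{-\pi\nu/4}\le e^{-L}$, because $\nu\ge1/b-1$ and $bL^3\le c$.

At $b=0$, the weight of a closed walk is $e^{-\pi\theta R/2}$ times the scalar $D_1\cdots D_J$. Thus $F_L(0)$ pairs the terms $\lambda$ and $-\lambda$ of the Hermitian operator $f_L(h)=\sum_\lambda s_\lambda^{(L)}U_\lambda$, evaluated at $\theta_n=\theta$. This gives Eq.~\eqref{eq:limit} with $s$ replaced by $s^{(L)}=f_L(\Gamma_\theta)e_0$. Equations~\eqref{eq:gap} and \eqref{eq:majorant} give $\|s-s^{(L)}\|\le C\epsilon_L$.
\end{proof}

\subsection{Energy Schedule and Estimator}
\label{sec:schedule}

The protocol is Richardson extrapolation in $z=1/n$ on Chebyshev nodes, a node choice studied for conventional ZNE in Refs.~\cite{Krebsbach,Mohammadipour}. Given a largest energy $N$, a degree $L$, and a parameter $\xi>0$, set
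\begin{equation}
n_j=\frac{N}{1+(L/\xi)^2\sin^2(\pi j/2L)},\qquad w_j=\prod_{k\ne j}\frac{n_j}{n_j-n_k},\qquad j=0,\dots,L .
\label{eq:schedule}
\end{equation}
These are Lagrange weights, so $\sum_jw_jP(1/n_j)=P(0)$ for every polynomial $P$ of degree at most $L$. The sign of $w_j$ is $(-1)^j$, which is also the value of the rescaled Chebyshev polynomial $\mathsf T_L$ at the $j$th node. Therefore
\begin{equation}
\|w\|_1=\mathsf T_L(1+2\xi^2/L^2)\le\cosh2\xi .
\label{eq:overhead}
\end{equation}

Each shot selects $j$ with probability $|w_j|/\|w\|_1$, runs the experiment at energy $n_j$, and multiplies the outcome by $(-1)^j\|w\|_1$. For an observable of norm at most one with expectation $y(n)$, the mean is $\sum_jw_jy(n_j)$. By Hoeffding's inequality, $2\|w\|_1^2\varepsilon^{-2}\ln(2/p_{\rm fail})$ shots give statistical error at most $\varepsilon$, except with probability $p_{\rm fail}$. We call $\|w\|_1^2$ the sampling overhead, since it multiplies the corresponding shot count for direct measurement.

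\section{ES-ZNE for a Single Logical Qubit}
\label{sec:single}

We first identify the extrapolation target. We then bound the bias of the protocol, compare its energy cost with the alternatives, and examine the threshold. In this section, $y(n)$ denotes $\langle X\rangle$ for the input $\ket+$.

\subsection{The Infinite-Energy Baseline}

\begin{theorem}\label{thm:limit}
For every $0<\eta<1$, $\Lambda_n$ converges to the channel $\Lambda_\infty$ of Eq.~\eqref{eq:limit}. In particular, $y_\infty=\sum_\lambda(-1)^{\lambda_2}|s_\lambda|^2$, and
\begin{equation}
\frac{\Omega}{1+\Sigma(\theta)}\le1-y_\infty\le\frac{\Omega}{1-\Sigma(\theta)},\qquad\Omega=\frac12\sum_{\lambda_2\ {\rm odd}}e^{-\pi\theta|\lambda|^2}.
\label{eq:floor}
\end{equation}
The upper bound requires $\Sigma(\theta)<1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:analytic} gives $\limsup_n\|\Lambda_n-\Lambda_\infty\|_\diamond\le C\epsilon_L$ for every $L$, which proves convergence.

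For the bounds, let $S=\sqrt{\Gamma_\theta}$, and let a prime denote conjugation by $e_\lambda\mapsto(-1)^{\lambda_2}e_\lambda$. The functional $O\mapsto O_{00}$ is a trace on the algebra of lattice shifts. In its $L^2$ norm, $\|S-S'\|^2=2(1-y_\infty)$ and $\|\Gamma_\theta-\Gamma_\theta'\|^2=8\Omega$. The map $O\mapsto\frac12\{S+S',O\}$ sends $S-S'$ to $\Gamma_\theta-\Gamma_\theta'$. This map is positive and at most $2\sqrt{1+\Sigma}$. It is at least $2\sqrt{1-\Sigma}$ when $\Sigma<1$. Equation~\eqref{eq:floor} follows.
\end{proof}

At loss depth $x=0.2$, we have $\theta\approx2.2583$, $\Sigma\approx0.1185$, and $\Omega\approx8.31\times10^{-4}$. Thus
\begin{equation}
0.99905<y_\infty<0.99926 .
\end{equation}
This interval is compatible with the fitted value $0.99954\pm0.0005$ of Ref.~\cite{LuoOtten}, but it excludes the noiseless value $1$. Infinite energy leaves a positive error at every nonzero loss.

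\subsection{Error Mitigation with a Guaranteed Bias}

\begin{theorem}\label{thm:main}
Let $\eta\ne2/3$. There are constants $c,c_1,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $L\ge1$, there is a map-valued polynomial $\Pi_L$ of degree at most $L$ such that
\begin{equation}
\|\Lambda_{1/z}-\Pi_L(z)\|_\diamond\le Ce^{-cL}\qquad\text{for }0\le z\le z_L\coloneqq c_1L^{-3}.
\end{equation}
\item[(ii)] If $N\ge L^3(1+L^2/\xi^2)/c_1$, the schedule \eqref{eq:schedule} satisfies
\begin{equation}
\Big\|\sum_jw_j\Lambda_{n_j}-\Lambda_\infty\Big\|_\diamond\le C(1+\cosh2\xi)\,e^{-cL}.
\end{equation}
\item[(iii)] There are maps $\Lambda^{(j)}$ such that $\Lambda_n=\Lambda_\infty+\sum_{j=1}^{k-1}\Lambda^{(j)}n^{-j}+O(n^{-k})$ for every $k$. Each $\Lambda^{(j)}$ is a linear combination of Pauli conjugations.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $b=\ln(1+z/\gamma)$, the function $F_L(b(z))$ is holomorphic and bounded by $C^L$ on a disk of radius $r_L=cL^{-3}$. We may assume $C\ge1$. Let $\Pi_L$ be its Taylor polynomial of degree $L$. For $|z|\le r_L/(eC)$, Cauchy's estimate bounds the remainder by $2C^L(|z|/r_L)^{L+1}\le e^{-L}$. Lemma~\ref{lem:analytic} gives the claim.

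(ii) All nodes $1/n_j$ lie in $[0,z_L]$, and the weights reproduce $\Pi_L(0)$ exactly. Apply (i) and Eq.~\eqref{eq:overhead}.

(iii) Markov's inequality states that a polynomial of degree $L$ on an interval of length $d$ obeys $\sup|P'|\le(2L^2/d)\sup|P|$ \cite{Rivlin}. It extends to map-valued polynomials by applying linear functionals. By (i), $\Pi_{L+1}-\Pi_L$ is $O(e^{-cL})$ on $[0,z_{L+1}]$, so its $k$th derivative there is $O(L^{5k}e^{-cL})$. These bounds are summable in $L$. Hence each Taylor coefficient of $\Pi_L$ converges as $L\to\infty$, exponentially fast, and the $k$th derivative of $\Pi_L$ is bounded on $[0,z_L]$ uniformly in $L$. Taylor's theorem with $L=\lfloor(c_1n)^{1/3}\rfloor$ gives the expansion. Finally, every closed walk acts as a multiple of $\rho\mapsto W_\lambda\rho W_\lambda^\dagger$.
\end{proof}

Taking $\xi=1$ and $L=O(\log(1/\varepsilon))$ gives bias at most $\varepsilon$ with
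\begin{equation}
N=O\big(\log^5(1/\varepsilon)\big),\qquad\|w\|_1^2\le\cosh^22<14.2 .
\label{eq:headline}
\end{equation}
Taking $\xi$ to be a small multiple of $L$ instead gives $N=O(\log^3(1/\varepsilon))$, with overhead $O(\varepsilon^{-t})$ for any chosen $t>0$. Both statements hold for all inputs and all observables of norm at most one. They also hold for $\eta<2/3$, so strong loss does not prevent accurate extrapolation.

\subsection{Quantifying the Energy Saving}

To compare costs, we must show that the low-order terms in Theorem~\ref{thm:main}(iii) do not vanish. Write
\begin{equation}
y(n)=y_\infty-a_1n^{-1}-a_2n^{-2}+O(n^{-3}).
\label{eq:series}
\end{equation}

\begin{proposition}\label{prop:coefficients}
As $\gamma\to0$,
\begin{equation}
a_1=\frac{\pi(8\eta-3)}{16\gamma^2}e^{-\pi\theta}\big[1+O(e^{-\pi\theta})\big],\qquad
a_2=\frac{7\pi^2}{128\gamma^4}e^{-\pi\theta}\big[1+O(\gamma)\big].
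\end{equation}
\end{proposition}

\begin{proof}
In this proof, constants are independent of $\theta$. We compute the coefficient of $b^k$ in $F_L$ for $k\le2$, and then let $L\to\infty$. For large $\theta$ we may take $A=1$. The coefficients of $f_L$ in powers of $y-1$ are then bounded by one, and below degree $L$ they agree with those of $\sqrt y$. Expand $f_L(B_m)$ in words with two letters, using
\[
B_m-1=(T_m^2-1)+T_m(h-1)T_m .
\]
The second letter supplies a nonzero lattice step.

Suppose consecutive displacements are separated by powers $T_m^{2g}$. Then Eq.~\eqref{eq:walk} holds with the labels $l$ in the exponents replaced by times whose gaps are the numbers $g$. For a closed walk, the coefficient of $b^0$ in $\ln\mathcal W$ is independent of the gaps. For $r\ge1$, the coefficient of $b^r$ is a polynomial in the gaps of degree at most $r+1\le2r$. The coefficient of $b^k$ in $\mathcal W$ thus has degree at most $2k$. Each letter $T_m^2-1$ either annihilates $\ket m$ or takes a finite difference in one gap. Terms with more than $2k$ such letters therefore vanish at order $b^k$.

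For a given $R$, there are at most $C^R$ walks with nonzero steps. Each occurs in polynomially many surviving terms, of size at most $C\theta^kR^Ce^{-\pi\theta R/2}$. Closed walks have even $R$, and those with $R\ge4$ contribute $O(\theta^ke^{-2\pi\theta})$ in total, uniformly in $L$.

Trace preservation gives $1-y=2(p_Z+p_Y)$ order by order, where $p_Z$ and $p_Y$ are the coefficients of $Z\rho Z$ and $Y\rho Y$. For $R\le2$, the only contributions have one step $\pm i$ on each side of $\rho$. The part of the square-root series that is linear in $h-1$ acts on $\ket m$ as
\[
\sum_{j\ge1}\binom{1/2}{j}(T_m^2-1)^{j-1}T_m(h-1)\ket m=\frac{T_m}{1+T_m}(h-1)\ket m,
\]
read as a formal series in $T_m^2-1$. Put $v=\ln T_m^2$, and let $\langle\cdot\rangle=\sum_m\tau_m\bra mD_{\alpha_i}^\dagger(\cdot)D_{\alpha_i}\ket m$. The contribution to $1-y$ is
\[
e^{-\pi\theta_n}\Big\langle\big(1+\tanh\tfrac v4\big)^2\Big\rangle=e^{-\pi\theta_n}\Big\langle1+\frac v2+\frac{v^2}{16}-\frac{v^3}{96}-\frac{v^4}{384}+\cdots\Big\rangle .
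\]
Equation~\eqref{eq:walk} for two steps gives $\langle e^{gv}\rangle=\exp[\mu(g^2-g)+O(b^3)]$, with $\mu=\pi(\theta_n+\frac12)b$. Through order $b^2$, the moments of $v$ are those of a Gaussian with mean $-\mu$ and variance $2\mu$. To this order, the contribution equals
\[
e^{-\pi\theta_n}\Big(1-\frac{3\mu}8+\frac{3\mu^2}{32}\Big)=e^{-\pi\theta}\Big[1+\frac{\pi(10\theta-3)}{16}\,b+\Big(\frac{7\pi^2\theta^2}{32}+O(\theta)\Big)b^2\Big].
\]
Substituting $b=\ln(1+1/(\gamma n))$ and $\theta=\eta/(2\gamma)$ proves the result.
\end{proof}

The leading term of $a_1$ agrees with the shortest-vector contribution to the proxy correction in Eq.~(18) of Ref.~\cite{ZhengJiang}, which provides an independent check.

At any fixed, sufficiently weak loss, both coefficients are positive. The asymptotic exponent in the power-law ansatz is then exactly $p=1$, and direct measurement needs $N=\Theta(1/\varepsilon)$. A single power law also misses the second term of Eq.~\eqref{eq:series}. For example, fitting it through the energies $N$, $N/2$, and $N/4$ gives the intercept
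\begin{equation}
\frac{y(N)y(N/4)-y(N/2)^2}{y(N)+y(N/4)-2y(N/2)}=y_\infty-\frac{4a_2}{N^2}+O(N^{-3}).
\end{equation}
This fit needs $N=\Theta(\varepsilon^{-1/2})$ even with exact data. Equation~\eqref{eq:headline} improves exponentially on both requirements.

\subsection{Analysis of the Threshold}

Reference~\cite{LuoOtten} associated its numerical threshold with the point where the quantum capacity of the loss channel falls to one qubit per mode. Capacity concerns many uses of a channel, so it does not by itself imply a singularity for one mode. We now show that a singularity exists and find its form.

\begin{theorem}\label{thm:threshold}
The channel $\Lambda_\infty$ is infinitely differentiable in $\theta$ for $\theta\ne1$. As $\delta=\theta-1\to0$ from either side,
\begin{equation}
y_\infty(1+\delta)=y_\infty(1)+y_\infty'(1)\,\delta-\mathcal B\,|\delta|^{3/2}+O\big(\delta^2\ln(1/|\delta|)\big),
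\label{eq:singularity}
\end{equation}
where $\mathcal B\approx0.863$ is given by Eq.~\eqref{eq:B}.
\end{theorem}

\begin{proof}
\emph{Smoothness.} At $b=0$, the weight in Eq.~\eqref{eq:walk} is $\exp[-\pi\theta R/2-i\pi(\theta+\frac12)\varphi]$, with $|\varphi|\le2LR$. Hence $F_L(0)$ is holomorphic in $\theta$, and bounded by $C^L$, within distance $c/L$ of any compact interval in $(0,\infty)$. If the interval excludes $1$, then $F_{L+1}(0)-F_L(0)=O(e^{-cL})$ uniformly on it. As in Theorem~\ref{thm:main}, take the degree-$L$ Taylor polynomial about an interior point and apply Markov's inequality on an interval of length $c/L$. The $k$th derivative of the difference is then $O(L^{3k}e^{-cL})$, which is summable.

For Eq.~\eqref{eq:singularity}, we compare $\Gamma_\theta$ with a harmonic oscillator, an idea familiar from lattice electrons in a weak magnetic field \cite{Rammal}. Constants below are independent of small $\delta$, and $\ell_\delta=\ln(1/|\delta|)$.

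\emph{Step 1: Fourier representation.} Let $\chi_\lambda=(-1)^{\lambda_1\lambda_2+\lambda_1+\lambda_2}$, so that $\chi_\lambda\chi_\mu\chi_{\lambda+\mu}=(-1)^{\lambda\wedge\mu}$. Identify $\chi_\lambda e_\lambda$ with $e^{i\lambda\cdot k}$ in $L^2$ of the torus $[-\pi,\pi]^2$, with normalized measure. Then
\begin{equation}
(\Gamma_\theta f)(k)=\sum_\lambda\chi_\lambda e^{-\pi\theta|\lambda|^2/2}e^{i\lambda\cdot k}f(k+\pi\delta\lambda^\perp),\qquad\lambda^\perp=(-\lambda_2,\lambda_1).
\label{eq:fourier}
\end{equation}
With $s=\sqrt{\Gamma_\theta}\,1$ and $k_X=(0,\pi)$, we have $y_\infty=\int\overline{s(k)}\,s(k+k_X)$.

Define the real function $\mathsf h_\delta=\Gamma_\theta1$. Comparing Fourier coefficients shows that
\[
\mathsf h_0(k)=\sqrt2\,\Big|\sum_{j\in\mathbb Z}e^{-\pi(u_2-j)^2+2\pi iju_1}\Big|^2,\qquad u_a=\frac{k_a+\pi}{2\pi}.
\]
The sum is a nonvanishing factor times a Jacobi theta function of $u_1-iu_2$. It has one simple zero per cell, at $k=0$. By fourfold symmetry and continuity, $H=\mathsf h_\delta-\mathsf h_\delta(0)$ therefore satisfies
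\[
H=\tfrac12\kappa_\delta|k|^2+O(|k|^4),\qquad c|k|^2\le H\le C|k|^2,\qquad\kappa_\delta>0 .
\]
Put $\omega=\pi\kappa_\delta\delta$. The identity $\partial_\delta\mathsf h_\delta=\frac\pi2\nabla^2\mathsf h_\delta$ gives $\mathsf h_\delta(0)=\omega+O(\delta^2)$.

Reversing the shift in Eq.~\eqref{eq:fourier} gives the complex-conjugate matrix $\bar\Gamma_\theta$. It is positive, commutes with $\Gamma_\theta$ term by term, and has the same action on $1$. Thus $\mathcal L=(\Gamma_\theta+\bar\Gamma_\theta)/2$ is positive and $\phi_t\coloneqq e^{-t\Gamma_\theta}1=e^{-t\mathcal L}1$. Taylor's theorem gives
\begin{equation}
\mathcal Lf=\mathsf h_\delta f-\frac{\pi^2\delta^2}2\big(H_{22}\partial_1^2-2H_{12}\partial_1\partial_2+H_{11}\partial_2^2\big)f+O(\delta^4\|\nabla^4f\|)
\label{eq:taylor}
\end{equation}
in $L^2$, where subscripts on $H$ denote derivatives.

\emph{Step 2: Approximate heat flow.} Following Mehler's formula for the oscillator, set
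\[
f_t=(1-\omega g)e^{-gH},\qquad g=\frac{\tanh\omega t}{\omega}.
\]
Then $f_0=1$ and $\partial_tf_t=-[\omega+H-\omega^2(g^2H-g)]f_t$. The differential operator in parentheses in Eq.~\eqref{eq:taylor} multiplies $f_t$ by $2\kappa_\delta^2(g^2H-g)+O(g^2H^2+gH)$. The leading terms of $(\partial_t+\mathcal L)f_t$ therefore cancel. Gaussian integration gives
\[
\|(gH)^je^{-gH}\|\le C(1+g)^{-1/2}\quad(j\le2),\qquad\|\nabla^4e^{-gH}\|\le C(1+g)^{3/2}.
\]
Since $g\le1/|\omega|$, we conclude that $\|(\partial_t+\mathcal L)f_t\|\le C\delta^2(1+g)^{-1/2}$. The semigroup $e^{-t\mathcal L}$ is contractive, so Duhamel's formula yields
\begin{equation}
\|\phi_t-f_t\|\le C\delta^2\min\big(t,\ \sqrt t+t\sqrt{|\delta|}\big).
\label{eq:duhamel}
\end{equation}

Let $t_*$ be a large constant times $\ell_\delta/|\delta|$. After time $t_*$, both functions change by at most $\delta^2$ in norm. For $\phi_t$ this follows from Eq.~\eqref{eq:gap}, and for $f_t$ from the exponential convergence of $g$. Now use $\sqrt y=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-ty})t^{-3/2}dt$. Integrating Eq.~\eqref{eq:duhamel} up to $t_*$, and using its value at $t_*$ afterwards, gives
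\begin{equation}
\|s-\tilde s\|\le C\delta^2\ell_\delta,\qquad\tilde s=\frac1{2\sqrt\pi}\int_0^\infty(1-f_t)\,t^{-3/2}dt .
\end{equation}

\emph{Step 3: The singular part.} Add and subtract $(1-\omega t)e^{-tH}$ in the last integral. This gives $\tilde s=s_{\rm reg}+s_{\rm sing}$, with
\begin{gather*}
s_{\rm reg}=\sqrt H+\frac{\omega}{2\sqrt H},\qquad s_{\rm sing}=|\omega|^{1/2}\varrho_\pm(H/|\omega|),\\
\varrho_\pm(v)=\frac1{2\sqrt\pi}\int_0^\infty\big[(1\mp t)e^{-tv}-(1\mp\tanh t)e^{-v\tanh t}\big]t^{-3/2}dt ,
\end{gather*}
where $\pm$ is the sign of $\delta$. The bracket is bounded in modulus by $Ct^3(1+v)e^{-tv/2}$ for $t\le1$, and by $2te^{-tv}+2e^{-v/2}$ for $t\ge1$. Hence $|\varrho_\pm(v)|\le C\min(v^{-1/2},v^{-3/2})$, and we may integrate over $v$ first:
\begin{equation}
\int_0^\infty\varrho_\pm(v)\,dv=\frac1{2\sqrt\pi}\int_0^\infty\Big(\frac1t-\coth t\Big)t^{-3/2}dt=-\frac{\zeta(3/2)}{\sqrt2\,\pi}.
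\label{eq:zeta}
\end{equation}
The last equality uses $\coth t-1/t=\sum_{j\ge1}2t/(t^2+\pi^2j^2)$.

Insert this decomposition into $\int\tilde s(k)\tilde s(k+k_X)$. The term with two regular factors is twice continuously differentiable in $\delta$. Indeed, $|\partial_\delta^jH|\le CH$ for $j\le2$, and the two factors have their integrable singularities at different points. At $\delta=0$ this term equals $y_\infty(1)$.

The function $s_{\rm sing}$ has $L^1$ norm $O(|\delta|^{3/2})$ and is $O(\delta^2)$ outside any fixed neighborhood of $0$. The term with two singular factors is therefore $O(|\delta|^{7/2})$, and the two equal cross terms localize near $0$ up to $O(\delta^2)$. There, the measure $s_{\rm reg}(k+k_X)\,d^2k/4\pi^2$ has density
\[
\frac{\sqrt{\mathsf h_0(k_X)}}{2\pi\kappa_0}\big[1+O(\sqrt H+|\delta|)\big]
\]
with respect to $dH$. By Eq.~\eqref{eq:zeta} and the bound on $\varrho_\pm$, the cross terms sum to $-\mathcal B|\delta|^{3/2}+O(\delta^2\ell_\delta)$, where
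\begin{equation}
\mathcal B=\zeta(3/2)\sqrt{\frac{\kappa_0\,\mathsf h_0(k_X)}{2\pi}}>0 .
\label{eq:B}
\end{equation}
Here $\kappa_0=-\frac12\sum_\lambda\chi_\lambda|\lambda|^2e^{-\pi|\lambda|^2/2}\approx0.5814$ and $\mathsf h_0(k_X)\approx1.1803$.
\end{proof}

The threshold thus lies exactly at $x_{\rm crit}=\ln(3/2)$. The logical coherence and its slope are continuous there, while its second derivative diverges as $|x-x_{\rm crit}|^{-1/2}$. The logical error is positive on both sides.

\subsection{Removing the Residual Error Below Threshold}

Extrapolation in energy cannot remove the error in Eq.~\eqref{eq:floor}. For $\eta>2/3$, however, the gap of $\Gamma_\theta$ allows another recovery to remove it. This is an instance of probabilistic QEC \cite{Kukulski}, and it parallels unambiguous discrimination of coherent-state lattices \cite{Kawakubo}.

\begin{proposition}\label{prop:heralded}
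If $\eta>2/3$ and $n>2/(3\eta-2)$, there is a heralded recovery that returns every logical input exactly. Its success probability is independent of the input and equals
\begin{equation}
p_{\rm succ}=\frac{\min\spec\Gamma_{\theta_n}}{\|G\|}\ge\frac{\max\{a(\theta_n),\,1-\Sigma(\theta_n)\}}{1+\Sigma(n+\frac12)}>0 .
\end{equation}
\end{proposition}

\begin{proof}
The condition on $n$ is equivalent to $\theta_n>1$. Equations~\eqref{eq:M} and \eqref{eq:gap} then give $\mathcal A^\dagger\mathcal A\ge p_{\rm succ}\,I\otimes\tau$. Hence $\mathcal A\psi\mapsto\sqrt{p_{\rm succ}}\,(I\otimes\tau^{1/2})\psi$ defines a contraction $\mathsf R$, which we extend by zero on the orthogonal complement of the range of $\mathcal A$. It is a valid measurement operator. The noisy state is $\mathcal A(\rho\otimes I)\mathcal A^\dagger$, and $\mathsf R$ maps it to $p_{\rm succ}\,\rho\otimes\tau$. Discarding the second factor returns $\rho$.
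\end{proof}

At $x=0.2$, any $n\ge4.4$ suffices. For $n=10$, we have $\theta_n\approx1.455$ and $p_{\rm succ}>0.55$.

\section{Extending to Logical Circuits}
\label{sec:multi}

We now pass from one memory step to circuits on any number of logical qubits. Suppose a circuit contains $Q$ uses of $\Lambda_n$, in sequence or in parallel, all at the same energy. Between them, we allow arbitrary logical channels that do not depend on $n$. Let $y(n)$ be the expectation of a final observable of norm at most one. The two-qubit correlators of Ref.~\cite{LuoOtten} correspond to $Q=2$.

\begin{theorem}\label{thm:circuits}
For $\eta\ne2/3$ and $0<\varepsilon<1/2$, the schedule \eqref{eq:schedule} with $\xi=1$ estimates $y(\infty)$ with bias at most $\varepsilon$ using
\begin{equation}
L=O\big(\log(Q/\varepsilon)\big),\qquad N=O\big(Q\log(Q/\varepsilon)+\log^5(Q/\varepsilon)\big).
\end{equation}
The sampling overhead is below $14.2$ for every $Q$.
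\end{theorem}

\begin{proof}
A polynomial of degree $l$ bounded by one on $[0,d]$ obeys $|P(z)|\le\mathsf T_l(1+2|z|/d)\le e^{2l\sqrt{|z|/d}}$ for complex $z$. This follows by summing its Taylor series at $0$ with the Markov brothers' bounds $|P^{(k)}(0)|\le(2/d)^k\mathsf T_l^{(k)}(1)$ \cite{Rivlin}.

Apply this to $\Pi_{l+1}-\Pi_l$. For a small constant $c'<1$, that difference is $O(e^{-cl/2})$ on the disk $|z|\le c'z_{l+1}$. By the Schwarz lemma, it differs from its value at $0$ by at most $Cl^3e^{-cl/2}|z|$. Summing over $l<L$ and including $\Pi_1$ gives
\begin{equation}
\|\Pi_L(z)\|_\diamond\le1+Ce^{-cL}+C_1|z|\qquad(|z|\le c'z_L),
\label{eq:growth}
\end{equation}
with $C_1$ independent of $L$.

Let $\tilde y(z)$ be the circuit value with each $\Lambda_n$ replaced by $\Pi_L(z)$, and choose $L$ so that $CQe^{-cL}\le1$. The circuit value is multilinear in the $Q$ maps and bounded by the product of their diamond norms. Theorem~\ref{thm:main}(i) therefore gives $|y(1/z)-\tilde y(z)|=O(Qe^{-cL})$ on $[0,z_L]$.

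Equation~\eqref{eq:growth} gives $|\tilde y|\le e^{L+1}$ on the disk of radius $r=\min\{c'z_L,\,L/(C_1Q)\}$. On $|z|\le r/e^2$, the degree-$L$ Taylor polynomial of $\tilde y$ then has error at most $e^{-L}$. All nodes lie in this range when $N=e^2(1+L^2)/r=O(L^5+QL)$. By Eq.~\eqref{eq:overhead}, the bias is $O(Qe^{-cL})$, which proves the claim.
\end{proof}

The target $y(\infty)$ still contains the logical noise $\Lambda_\infty$, and the energy grows with $Q$. The constant overhead applies to removing the finite-energy error under these conditions.

\section{Conclusion}
\label{sec:conclusion}

We have given an ES-ZNE protocol for the square GKP qubit whose bias and sampling cost are both proven. Away from $\eta=2/3$, the Petz-recovered channel has an expansion in integer powers of $1/n$, and extrapolation reaches its limit with polylogarithmic energy and constant overhead. The limit is the Pauli channel of Eq.~\eqref{eq:limit}. Its threshold is a singularity of exponent $3/2$, which occurs when an associated coherent-state lattice reaches the von Neumann density. Below the threshold, heralding permits exact recovery at finite energy.

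These results have limits. The constants in Theorem~\ref{thm:main} depend on $\eta$ and have not been optimized, so the theorem does not certify a particular accuracy for $n\le30$. At $\eta=2/3$ we prove convergence, but no extrapolation rate. We do not know whether the logarithmic exponents are optimal. As in Ref.~\cite{LuoOtten}, encoding and recovery are ideal and loss is independent between modes. Explicit constants, noisy recovery circuits, and multimode lattices are natural next steps toward experimental use.

\end{document}
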